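\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{slashed,bm,booktabs}
\begin{document}

\title{Direct calculation of the $\Omega^-$ electromagnetic form factors with the kaon cloud in the spacelike and timelike regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the four electromagnetic form factors of the $\Omega^-$ directly at timelike and large spacelike momentum transfer, treating it as a weakly bound state of three dressed strange quarks. The 42 two-gluon-exchange diagrams are summed in closed form, with the full quark-mass dependence and with the Pauli coupling generated by the kaon cloud. The form factors are gauge independent, are complex in the timelike region, and obey the exact threshold relations that recent extrapolations of spacelike models violate. We also show that those extrapolations carry the wrong asymptotic sign for the quadrupole and octupole. At high energy the Pauli coupling decouples from the electric form factors and survives logarithmically in the magnetic ones. The magnetic moment is $-1.96\,\mu_N$, and a one-parameter interpolation normalized to a single BESIII point gives a charge radius of $0.59$ fm. The polarization of the $\Omega^-$ in $e^+e^-\to\Omega^-\bar\Omega^+$ does not depend on that parameter. Finally, without assuming weak binding, we show that QCD factorization forces the magnetic-dipole form factor to change sign in the spacelike region.
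\end{abstract}

\maketitle

\section{Introduction}

The $\Omega^-$ is the only member of the baryon decuplet that is stable under the strong interaction. Its coupling to a photon of momentum $q$ is described by four electromagnetic form factors (EMFFs), $G_{E0}$, $G_{E2}$, $G_{M1}$ and $G_{M3}$~\cite{Korner,Nozawa}. In the spacelike region, $q^2\le0$, only the charge and the magnetic moment have been measured~\cite{PDG}, and the momentum dependence is known from lattice QCD~\cite{Alexandrou}. In the timelike region, $q^2\ge4M^2$ with $M$ the baryon mass, CLEO~\cite{CLEO} and BESIII~\cite{BES22,BES25} have studied $e^+e^-\to\Omega^-\bar\Omega^+$. The cross section determines one effective form factor, and the polarization of the $\Omega^-$ gives access to the individual ones~\cite{Zhang}.

On the theoretical side, the timelike region has been described with hadronic degrees of freedom, by vector-meson dominance~\cite{Korner} and by near-threshold rescattering~\cite{Rahmani}. Quark models have been solved at spacelike momenta. They include the covariant spectator model~\cite{Ramalho}, the chiral quark-soliton model~\cite{Jun}, the quark-diquark model with a kaon cloud of Fu, Xie and Dong~\cite{FXD}, and a recent contact-interaction Faddeev calculation~\cite{Albino}. Following Ref.~\cite{Ramalho}, the last two reach the timelike region by evaluating the spacelike functions at a shifted argument. This gives real form factors and has no controlled accuracy at the energies of the data. Reference~\cite{FXD} regards a direct timelike calculation as unfeasible in its approach. It also finds numerically that the cloud effect is nearly independent of the energy.

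In this work, we calculate the timelike EMFFs from quark dynamics without any extrapolation. For a weakly bound state, the whole physical timelike region is hard compared with the internal momenta, so the amplitude is given by gluon exchange between on-shell constituents. This method is due to Brodsky and Ji~\cite{BrodskyJi} for meson pairs, and it is standard for double charmonium production~\cite{BraatenLee}. For baryons, the massless leading-power limit is well known~\cite{LB,CZ}, also for the decuplet~\cite{BLZ,Farrar}. That limit gives only one of the four amplitudes and cannot be used near threshold. For three identical heavy quarks, inclusive production~\cite{Wu} and spacelike form factors~\cite{Yao} have been calculated. To our knowledge, the four exclusive amplitudes with their full mass dependence have not been given before. They are our main result, Eqs.~\eqref{main} and~\eqref{multipoles}. The kaon cloud is included through a dressed quark vertex, an idea we take from Refs.~\cite{Cloet,FXD}.

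The paper is arranged as follows. Section~\ref{sec2} gives the exact constraints on the EMFFs, the three-quark current and the kaon loop. Section~\ref{sec3} fixes the parameters and discusses the spacelike and timelike results in turn. Section~\ref{sec4} summarizes the results and their limitations.

\section{Electromagnetic form factors of the $\Omega^-$ and weak-binding approach}\label{sec2}

\subsection{Electromagnetic structure and exact constraints}

We write $t=q^2=-Q^2$ and $\tau=t/(4M^2)$. In the conventions of Ref.~\cite{FXD}, the current is
\begin{equation}
\langle p'|J^\mu|p\rangle=-\bar u_{\alpha'}(p')\left[g^{\alpha'\alpha}\Big(\gamma^\mu F_{1,0}+\frac{i\sigma^{\mu q}}{2M}F_{2,0}\Big)+\frac{q^{\alpha'}q^\alpha}{2M^2}\Big(\gamma^\mu F_{1,1}+\frac{i\sigma^{\mu q}}{2M}F_{2,1}\Big)\right]u_\alpha(p).
\end{equation}
The $F_{i,j}$ have no kinematic singularities, and pair production is described by their values at $t+i0$. We use the combinations
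\begin{equation}\label{EH}
\begin{aligned}
E_3&=F_{1,0}+\tau F_{2,0}, & E_1&=(1-\tfrac43\tau)E_3+\tfrac43\tau(1-\tau)(F_{1,1}+\tau F_{2,1}),\\
H_3&=F_{1,0}+F_{2,0}, & H_1&=(1-2\tau)H_3+2\tau(1-\tau)(F_{1,1}+F_{2,1}).
\end{aligned}
\end{equation}
In the Breit frame, with spin projection $\lambda$ along $\bm q$, the matrix elements of $J^0$ are $2ME_{2|\lambda|}$. Those of $\bm J$ equal those of $\frac23 i\bm S\times\bm q$, multiplied by $H_3$ for $\pm\frac32\leftrightarrow\pm\frac12$ and by $H_1$ for $\frac12\leftrightarrow-\frac12$. The multipole form factors are
\begin{equation}\label{Gdef}
G_{E0}=\frac{E_3+E_1}{2},\quad G_{E2}=\frac{3(E_3-E_1)}{4\tau},\quad G_{M1}=\frac{3H_3+2H_1}{5},\quad G_{M3}=\frac{H_3-H_1}{2\tau}.
\end{equation}

References~\cite{FXD,Albino} define the timelike multipoles by the replacement
\begin{equation}\label{shift}
G_i(t)\;\longrightarrow\;G_i(2M^2-t),\qquad i=E0,\,E2,\,M1,\,M3 .
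\end{equation}
This conflicts with exact constraints at both ends of the physical region.

At threshold, Eqs.~\eqref{EH} and~\eqref{Gdef} give the known kinematic constraints~\cite{Korner}
\begin{equation}\label{threshold}
3G_{E0}=G_{E2}=5G_{M1}=G_{M3}\qquad(\tau=1).
\end{equation}
All four form factors therefore have the same phase there. Both Refs.~\cite{FXD,Albino} obtain $G_{E2}>0$ together with $G_{M1},G_{M3}<0$.

At large $t$ we use the Phragm\'en-Lindel\"of theorem~\cite{Pacetti} in the following form. Let $g$ be analytic and polynomially bounded at large $|t|$ in the upper half plane, and continuous up to the real axis. If $g$ has finite limits for $t\to+\infty$ and $t\to-\infty$, the two limits coincide. To compare two small form factors one must take $g=t^n\ln^\gamma(-t)\,G(t)$, with $n$ and $\gamma$ chosen so that the limit is nonzero. It follows that $G(t)/G(-t)\to(-1)^n$. The QCD counting rules give $n=2$ for $G_{E0}$ and $G_{M1}$, and $n=3$ for $G_{E2}$ and $G_{M3}$~\cite{Ramalho}. Hence
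\begin{equation}\label{sign}
G_{E0,M1}(t)\simeq G_{E0,M1}(-t),\qquad G_{E2,M3}(t)\simeq-\,G_{E2,M3}(-t).
\end{equation}
The minus sign is absent from Eq.~\eqref{shift}. It cancels in the cross section, but it changes the polarization, as shown in Sec.~\ref{secTL}.

\subsection{Weak-binding approach}\label{secWB}

We regard the $\Omega^-$ as an $S$-wave state of three quarks of mass $m=M/3$, symmetric in spin and antisymmetric in color. Its spatial wave function $\Psi$ is normalized to one with the measure $d^3r_{12}\,d^3r_{13}$. We work at leading order in $\alpha_s$ and in the internal velocity $v$. As in Ref.~\cite{FXD}, the photon couples to a dressed quark through
\begin{equation}\label{vertex}
j^\mu=F_{1s}(t)\Big[\gamma^\mu+\kappa(t)\frac{i\sigma^{\mu q}}{2m}\Big],\qquad \kappa=\frac{F_{2s}}{F_{1s}},\qquad F_{1s}(0)=-\frac13 .
\end{equation}
This vertex is taken to depend on $t$ only. Its off-shell dependence and gluons attached inside the cloud are omitted.

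Each quark goes from $\ell=p/3$ to $\ell'=\ell+k$, with $k=q/3$. Every internal line is off shell by at least $|k^2|$. For $|t|\gg(Mv)^2$ the relative momenta can therefore be dropped in the propagators, and each wave function integrates to $\Psi(0)$. If quark 1 absorbs the photon, there are two classes of diagrams.
\begin{itemize}
\item[(a)] Quark 1 gives momentum $k$ to each of the others. There are 6 orderings of its three vertices.
\item[(b)] Quark 1 gives $2k$ to quark 2, which gives $k$ to quark 3. There are 4 orderings, and 4 more with $2\leftrightarrow3$.
\end{itemize}
The three choices of the struck quark make 42 diagrams. The color singlet is an eigenstate of every $T_i^aT_j^a$ with eigenvalue $-2/3$. Each exchange thus acts as an attractive Abelian one with $g_F^2=8\pi\alpha_s/3$. The three-gluon vertex does not contribute, since its color factor is proportional to $[T_1^aT_2^a,T_1^bT_3^b]$.

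We set $m=1$, so that $k^2=4\tau$, and evaluate the diagrams in the Breit frame. The gluon and quark propagators give rational functions of $\tau$, so the result also holds for pair production. Let $P=(\ell+\ell')/2=(\varepsilon,\bm0)$ with $\varepsilon^2=1-\tau$. Let $\langle O\rangle_i=\frac12\bar u(\ell')Ou(\ell)$, a matrix in the spin space of quark $i$. Then
\begin{equation}
\langle1\rangle_i=\varepsilon,\qquad J_i^\mu\equiv\langle\gamma^\mu\rangle_i=\Big(1,\frac i2\bm\sigma_i\times\bm k\Big),\qquad L_{ij}\equiv J_i\cdot J_j=1-\tau X_{ij},
\end{equation}
where $X_{ij}=\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y$. Note that $P\cdot J_i=\varepsilon$ and $k\cdot J_i=0$.

For any vector $B$ orthogonal to $k$, define $\hat B=\slashed k\slashed B/2$. The Dirac algebra and the Dirac equation give
\begin{equation}\label{ids}
\begin{aligned}
\{\hat A,\hat B\}&=-2\tau A\cdot B,\\
\langle\hat A\rangle&=J\cdot A-\varepsilon\,P\cdot A,\\
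\langle\{\slashed A,\hat B\}\rangle&=2\big[(P\cdot A)(J\cdot B)-(P\cdot B)(J\cdot A)\big],\\
\hat B\slashed A\hat C+\hat C\slashed A\hat B&=2\tau\big[(A\cdot B)\slashed C+(A\cdot C)\slashed B-(B\cdot C)\slashed A\big],\\
\hat B\hat A\hat C+\hat C\hat A\hat B&=-2\tau\big[(A\cdot B)\hat C+(A\cdot C)\hat B-(B\cdot C)\hat A\big].
\end{aligned}
\end{equation}
By the Ward identity the photon polarization $A$ may be taken orthogonal to $k$. The vertex is then $j\cdot A=F_{1s}\Gamma$, with $\Gamma=\slashed A+3\kappa\hat A$.

Let $S(\ell)=(\slashed\ell-1)^{-1}$, and note that $(\ell+bk)^2-1=4b(b-1)\tau$. A gluon with polarization $B$ that brings momentum $bk$ to the incoming leg gives
\begin{equation}
S(\ell+bk)\slashed B\,u=w_b(B)\,u,\qquad w_b(B)=\frac{P\cdot B+b\hat B}{2b(b-1)\tau}.
\end{equation}
For two gluons with $b=-1$, $B=J_2$ and $C=J_3$, we use
\[
(\slashed\ell-2\slashed k+1)\slashed C=2(\varepsilon-\hat C)-\slashed C(\slashed\ell-\slashed k-1)
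\]
and obtain
\begin{equation}
S(\ell-2k)\big[\slashed Cw_{-1}(B)+\slashed Bw_{-1}(C)\big]u=\tilde w\,u,\qquad
\tilde w=\frac{\varepsilon^2-\varepsilon(\hat B+\hat C)-3\tau B\cdot C}{24\tau^2}.
\end{equation}
On the outgoing leg the same matrices stand to the right of $\bar u(\ell')$.

In class (b), the current $N$ emitted by quarks 2 and 3 is defined by $Y\cdot N=\langle\{\slashed Y,w_{-1}(J_3)\}\rangle_2$ for $Y\cdot k=0$. It is conserved because both orderings are summed. Equation~\eqref{ids} gives
\begin{equation}
N^\mu=\frac1\tau\Big(\varepsilon J_2^\mu-\frac12L_{23}P^\mu\Big).
\end{equation}
Every gluon propagator ends on a conserved current, so the sum does not depend on the gluon gauge. The two classes are
\begin{equation}
R_a=\big\langle\{\Gamma,\tilde w\}+w_{-1}(J_2)\Gamma w_{-1}(J_3)+w_{-1}(J_3)\Gamma w_{-1}(J_2)\big\rangle_1,\qquad
R_b=\big\langle\{\Gamma,w_{-2}(N)\}\big\rangle_1 .
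\end{equation}
Their gluon propagators are $1/(4\tau)^2$ and $1/[4(4\tau)^2]$, and class (b) occurs twice. Summing over the struck quark, we find
\begin{equation}
\frac{\langle J\cdot A\rangle}{2M}=3F_{1s}\,\frac{g_F^4|\Psi(0)|^2}{384\,\tau^4}\,W,\qquad W=24\tau^2R_a+12\tau^2R_b .
\end{equation}

Write $a_i=J_i\cdot A$. For $\Gamma=\slashed A$, Eq.~\eqref{ids} yields
\begin{equation}\label{dirac}
\begin{aligned}
24\tau^2R_a&=15\varepsilon^2a_1-5\varepsilon^2A^0(L_{12}+L_{13})+3\tau(a_2L_{13}+a_3L_{12}-3a_1L_{23}),\\
12\tau^2R_b&=3\varepsilon^2(2-L_{23})a_1-2\varepsilon^2A^0(2L_{12}-L_{23}).
\end{aligned}
\end{equation}
For $\Gamma=\hat A$, it yields
\begin{equation}
\begin{aligned}
24\tau^2R_a&=(5\varepsilon^2-3\tau L_{23})(a_1-\varepsilon^2A^0)+8\tau\varepsilon^2(a_2+a_3)-3\tau(a_2L_{13}+a_3L_{12}),\\
12\tau^2R_b&=\varepsilon^2(2-L_{23})(a_1-\varepsilon^2A^0)+2\tau\varepsilon^2(2a_2-A^0L_{23}).
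\end{aligned}
\end{equation}
Between symmetric spin states the quark labels can be permuted in each term. With $L=L_{23}$, this gives
\begin{equation}\label{W}
\frac W3=(7\varepsilon^2-L)a_1-4\varepsilon^2LA^0+\kappa\Big\{\big[\varepsilon^2(7+20\tau)-(1+8\tau)L\big]a_1-\varepsilon^2(7\varepsilon^2-L)A^0\Big\}.
\end{equation}

The operator $X_{23}$ is $0$ on parallel spins and $2$ on the triplet state with zero projection. The latter has probability $2/3$ in the states $\lambda=\pm\frac12$. The electric amplitudes thus follow from $a_1=A^0=1$, with $L=1$ for $E_3$ and $L=1-\frac43\tau$ for $E_1$. For the magnetic amplitudes $A^0=0$ and $a_1$ flips quark 1, so $L=1$ for $H_3$ and $L=1-2\tau$ for $H_1$. Restoring $m$, we arrive at
\begin{equation}\label{main}
\begin{aligned}
E_3&=\mathcal F\,(2-3\tau)(1+9\tau\kappa), &
H_3&=\mathcal F\big[6-7\tau+(6+5\tau-20\tau^2)\kappa\big],\\
E_1&=\mathcal F\big[2+\tfrac{11}3\tau-\tfrac{16}3\tau^2+3\tau(6-5\tau)\kappa\big],\quad &
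H_1&=\mathcal F\big[6-5\tau+(6+7\tau-4\tau^2)\kappa\big],
\end{aligned}
\end{equation}
with the common factor
\begin{equation}\label{Fhard}
\mathcal F=F_{1s}(t)\,\frac{\pi^2\alpha_s^2|\Psi(0)|^2}{6\,m^6\tau^4}.
\end{equation}
The multipole form factors are
\begin{equation}\label{multipoles}
\boxed{\begin{aligned}
G_{E0}&=\mathcal F\big[2+\tfrac13\tau-\tfrac83\tau^2+3\tau(6-7\tau)\kappa\big], &
G_{E2}&=-\mathcal F\big[5-4\tau+9\tau\kappa\big],\\
G_{M1}&=\tfrac15\mathcal F\big[30-31\tau+(30+29\tau-68\tau^2)\kappa\big],\quad &
G_{M3}&=-\mathcal F\big[1+(1+8\tau)\kappa\big].
\end{aligned}}
\end{equation}
With $\kappa=0$ and $F_{1s}$ replaced by the quark charge, these are also the leading-order QCD results for $\Omega_{ccc}$ and $\Omega_{bbb}$.

We check the result in two ways here, and in a third way in Sec.~\ref{secSL}. First, inverting Eq.~\eqref{EH} requires divisions by $1-\tau$ and $(1-\tau)^2$. All these poles cancel:
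\begin{equation}
\begin{aligned}
F_{1,0}&=\mathcal F\big[2-7\tau+4\tau(3-5\tau)\kappa\big],\quad & F_{1,1}&=\mathcal F\,(7+20\tau\kappa),\\
F_{2,0}&=\mathcal F\big[4+(6-7\tau)\kappa\big], & F_{2,1}&=7\kappa\mathcal F .
\end{aligned}
\end{equation}
In particular Eq.~\eqref{threshold} holds for any $\kappa$, with the common value $-(1+9\kappa)\mathcal F$.

Second, the tail of the nonrelativistic form factor $f(t)$ of the quark density, with $f(0)=1$, follows independently by iterating the Schr\"odinger equation twice. An intermediate state with momentum shifts $n_i\bm k$ has excitation energy $\bm k^2\sum_in_i^2/(2m)$. We use units of $4m^2g_F^4|\Psi(0)|^2/\bm k^8$. Two exchanges before the photon give $\frac16[2\cdot\frac12+\frac24(\frac18+\frac12)]=\frac7{32}$, and two after it give the same. One on each side gives $\frac12+\frac1{16}$. The total is $1$, so that
\[
f(t)\to\frac{\pi^2\alpha_s^2|\Psi(0)|^2}{9\,m^6\tau^4}.
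\]
This agrees with $G_{E0}=3F_{1s}f=2\mathcal F$ for $v^2\ll|\tau|\ll1$.

The second check allows us to match the two regimes by replacing Eq.~\eqref{Fhard} with
\begin{equation}\label{match}
\mathcal F(t)=\tfrac32F_{1s}(t)f(t).
\end{equation}
For $|t|\gg(Mv)^2$ nothing changes. For $|\tau|\ll1$, Eq.~\eqref{main} becomes the usual impulse approximation, $G_{E0}=3F_{1s}f$ and $G_{M1}=9F_{1s}(1+\kappa)f$. The amplitudes in Eq.~\eqref{main} then hold at leading order in both physical regions. The static values of $G_{E2}$ and $G_{M3}$ are not determined, because they are $O(\tau)$ corrections to these amplitudes.

\subsection{Kaon cloud}

The cloud consists of the fluctuations $s\to uK^-$ and $s\to d\bar K^0$. Following Ref.~\cite{FXD}, each has a pseudoscalar vertex with squared coupling $Z_K$, and the light quark has mass $m_l$. We cannot keep the proper-time regularization of that work. With an infrared cutoff, the loop is an integral of exponentials of $t$ over a compact domain, and is thus an entire function. It is nonzero and vanishes for $t\to-\infty$, so by Liouville's theorem it is not polynomially bounded. This also removes a hypothesis needed for Eq.~\eqref{sign}.

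No regularization is needed here, since $F_{1s}$ is a common factor and $F_{2s}$ is finite. Let $x$ be the total Feynman parameter of the light-quark lines, and define
\begin{equation}
\omega=m_l-(1-x)m,\qquad D=xm_l^2+(1-x)m_K^2-x(1-x)m^2 .
\end{equation}
When the photon strikes the light quark, the part of the shifted numerator without loop momentum is $(\omega-xy\slashed q)\gamma^\mu(\omega+x\bar y\slashed q)$, where $\bar y=1-y$. Its Pauli term is $-x\omega\,i\sigma^{\mu q}$. When the photon strikes the kaon, the corresponding part is $-x\omega(\ell+\ell')^\mu$, whose Pauli term is $+x\omega\,i\sigma^{\mu q}$. The charges summed over the two channels are $1/3$ and $-1$. To first order in $Z_K$ we have $\kappa=-3F_{2s}$, and therefore
\begin{equation}\label{kappa}
\kappa(t)=\frac{Z_Km}{8\pi^2}\int_0^1\!dx\int_0^1\!dy\;x\,\omega\left[\frac{x}{D-x^2y\bar y\,t-i0}+\frac{3(1-x)F_K(t)}{D-(1-x)^2y\bar y\,t-i0}\right].
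\end{equation}
Here $F_K$ is the isoscalar kaon form factor, with $F_K(0)=1$ and $F_K=O(1/t)$. At $t=0$ this is the standard one-loop anomalous moment~\cite{Leveille}.

The function $\kappa$ has cuts from $4m_l^2$ and $4m_K^2$, which make the ratios of the timelike EMFFs complex. At large $|t|$ the kaon term is suppressed by $F_K$, and the $y$ integral of the first denominator tends to $2\ln(-x^2t/D)/(-x^2t)$. Thus
\begin{equation}\label{kappaasy}
\kappa(t)\simeq-\frac{Z_Km(2m_l-m)}{8\pi^2\,t}\ln\frac{-t-i0}{t_0},\qquad
\ln t_0=\frac{\int_0^1dx\,\omega\ln(D/x^2)}{\int_0^1dx\,\omega}.
\end{equation}

\section{Results}\label{sec3}

\subsection{Model parameters}

We take $M=1.672$ GeV, $m_K=0.494$ GeV, $m_l=0.4$ GeV and $Z_K=20.28$ from Ref.~\cite{FXD} without readjustment. Our quark mass is $m=M/3=0.557$ GeV, instead of $0.6$ GeV. The remaining integrals are elementary and give
\begin{equation}\label{kappanum}
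\kappa(0)=0.163,\qquad \kappa(t)\simeq-\frac{0.0347\ \text{GeV}^2}{t}\ln\frac{-t-i0}{0.090\ \text{GeV}^2}.
\end{equation}
We use the second expression for $|t|\ge10$ GeV$^2$. It is only the leading power, and serves as an estimate at these energies.

The function $\mathcal F$ depends on the unknown wave function, but it cancels in all ratios of form factors. For absolute values we use the ansatz
\begin{equation}\label{ansatz}
\mathcal F(t)=-\tfrac12\,(1-t/\Lambda^2)^{-4}.
\end{equation}
It has the charge required by Eq.~\eqref{match} and the power required by Eq.~\eqref{Fhard}. Its pole stands for the singularities of the unphysical region. We fix $\Lambda$ from the BESIII effective form factor at $\sqrt t=4.178$ GeV, the point with the largest luminosity~\cite{BES25}, and obtain
\begin{equation}
\Lambda^2=2.95\pm0.09\ \text{GeV}^2 .
\end{equation}
This is the only parameter adjusted in this work.

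For $F_{1s}=-1/3$, the tail of Eq.~\eqref{ansatz} corresponds to $\alpha_s^2|\Psi(0)|^2\simeq1.3\times10^{-4}$ GeV$^6$. A wave function $e^{-\nu(r_{12}+r_{13}+r_{23})}$ has $\langle r^2\rangle=3/(7\nu^2)$ and $|\Psi(0)|^2=128\nu^6/(7\pi^2)$. With a radius of $0.59$ fm it would need $\alpha_s\simeq0.8$. A Gaussian of the same radius has a $|\Psi(0)|^2$ more than twenty times smaller. The absolute normalization is therefore too sensitive to $\Psi$ to count as a prediction.

\subsection{Form factors in the spacelike region}\label{secSL}

At $t=0$ we have $G_{M1}=-3[1+\kappa(0)]=-3.49$, or
\begin{equation}
\mu_{\Omega^-}=-1.96\,\mu_N .
\end{equation}
The measured value is $(-2.02\pm0.05)\mu_N$~\cite{PDG}. Reference~\cite{FXD} obtains $-1.97\,\mu_N$ with three parameters fitted to lattice data. The charge radius follows from
\begin{equation}
\langle r^2\rangle_{E0}=\frac{24}{\Lambda^2}+\frac{1+54\kappa(0)}{4M^2}=0.35\pm0.01\ \text{fm}^2,
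\end{equation}
where the error does not include the choice of ansatz. The radius of $0.59$ fm, which uses no lattice input, agrees with the lattice value $0.590\pm0.044$ fm of Ref.~\cite{Alexandrou}, as quoted in Ref.~\cite{Albino}.

For $\kappa=0$, $G_{E0}$ vanishes at $Q^2=(\sqrt{193}-1)M^2/4=9.0$ GeV$^2$, whatever the form of $\mathcal F$. The zero found in Ref.~\cite{FXD} corresponds to $Q^2\simeq6.6$ GeV$^2$.

Next we consider the cloud effect. Its Dirac part rescales all four form factors equally. We measure the Pauli part by $\delta_i=G_i/G_i|_{\kappa=0}-1$ at fixed $\mathcal F$. For $|\tau|\gg1$, Eq.~\eqref{multipoles} gives
\begin{equation}
\delta_{E0}\simeq\frac{63}8\kappa,\qquad\delta_{E2}\simeq-\frac94\kappa,\qquad\delta_{M1}\simeq\frac{68}{31}\tau\kappa,\qquad\delta_{M3}\simeq8\tau\kappa,
\end{equation}
with $\tau\kappa\simeq-0.0031\ln(-t/t_0)$. The electric corrections vanish as a power. In the magnetic ones an extra factor $\tau$ compensates the decrease of $\kappa$.

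This is the pattern seen numerically in Ref.~\cite{FXD}: the effect is small for the electric form factors, persistent for the magnetic ones, and largest for the octupole. In our calculation, however, it is not constant. The correction $\delta_{M1}$ starts at $+16\%$ and becomes negative at large $Q^2$, and $\delta_{M3}\simeq-10\%$ at $Q^2=10$ GeV$^2$.

Finally, we consider $Q^2\to\infty$ in QCD, with pointlike quarks and without assuming weak binding. Only $H_1$ conserves helicity, so $H_3/H_1\to0$ and $G_{M1}\simeq\frac25H_1$. We use the leading-power factorization of Refs.~\cite{LB,CZ}. It states that the amplitude is a universal constant times $\alpha_s^2/t^2$, times the squared normalization of the distribution amplitude, times the average of $\sum_je_jT_j$ over $\phi(x)\phi(y)$. Here $\phi$ is normalized to one and $e_j$ are the quark charges. If quark 2 has helicity opposite to the baryon, then
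\begin{equation}\label{LBkernel}
T_1=\frac1{x_3\bar x_1^2\,y_3\bar y_1^2}+\frac1{x_2\bar x_1^2\,y_2\bar y_1^2}-\frac1{x_2x_3\bar x_3\,y_2y_3\bar y_1},\qquad
T_2=\frac1{x_1x_3\bar x_1\,y_1y_3\bar y_3},
\end{equation}
and $T_3=T_1(1\leftrightarrow3)$, with $\bar x=1-x$. Under evolution $\phi\to120x_1x_2x_3$.

The constant, including its sign, can be read from our calculation. The $\tau^2$ term of Eq.~\eqref{dirac} for a transverse photon is $3\tau^2(2a_1X_{23}-a_2X_{13}-a_3X_{12})$. In the transition $-\frac12\to\frac12$, the operator $a_iX_{jk}$ contributes only when quark $i$ is raised. Photons striking quarks $1,2,3$ of Eq.~\eqref{LBkernel} thus contribute $(1,-2,1)\tau^2\mathcal F$ to $H_1$. On the other hand, Eq.~\eqref{LBkernel} gives $(T_1,T_2,T_3)=-\frac{729}8(1,-2,1)$ at $x_i=y_i=1/3$. The agreement of the ratios is our third check, and it fixes
\begin{equation}
H_1\simeq-\frac8{729}\,\tau^2\mathcal F\,\langle T_1+T_2+T_3\rangle .
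\end{equation}
For a general state, $|\Psi(0)|^2$ in Eq.~\eqref{Fhard} is replaced by a positive multiple of the squared normalization, so $\mathcal F<0$ for the $\Omega^-$.

Let $\phi$ be totally symmetric, and define $I_1=\langle1/(x_2\bar x_1^2)\rangle$ and $I_2=\langle1/(x_2x_3\bar x_3)\rangle$. Since $\bar x_1=x_2+x_3$, we have $\langle1/(x_2x_3\bar x_1)\rangle=2I_1$. Hence $\langle T_1\rangle=\langle T_3\rangle=2I_1^2-2I_1I_2$ and $\langle T_2\rangle=I_2^2$. The sum is a perfect square:
\begin{equation}\label{square}
H_1\simeq-2\eta^2\tau^2\mathcal F,\qquad
\eta=\frac2{27}(2I_1-I_2)=\frac1{27}\Big\langle\frac{(x_1-x_3)^2}{x_1x_2x_3\,\bar x_1\bar x_3}\Big\rangle .
\end{equation}
The asymptotic $\phi$ has $I_1=I_2=30$ and $\eta=20/9$. Provided the leading-twist normalization of the $\Omega^-$ is nonzero, $G_{M1}$ is therefore positive as $Q^2\to\infty$. The measured $G_{M1}(0)$ is negative. \emph{Hence $G_{M1}$ must change sign at a finite spacelike momentum transfer.} The argument does not locate this zero.

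Equation~\eqref{square} also explains why $H_1$ in Eq.~\eqref{main} has no $\tau^2$ term for $\kappa=0$. A narrow symmetric $\phi$ has $\langle(x_i-\frac13)^2\rangle=\langle v^2\rangle/27$, so $\eta\simeq\langle v^2\rangle/4$ and the term is of order $v^4$. If $\phi$ were already as broad as the asymptotic one at BESIII energies, this term would exceed the one retained in $H_1$, and the weak-binding approximation would fail.

\subsection{Form factors and polarization in the timelike region}\label{secTL}

For unpolarized beams the cross section is~\cite{Korner,FXD}
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac{\pi\alpha^2\beta C_c}{2t}\,\Sigma,\qquad\Sigma=U_T(1+\cos^2\theta)+U_L\sin^2\theta,
\end{equation}
where $\beta=\sqrt{1-1/\tau}$, $C_c$ is the Coulomb factor, and
\begin{equation}
U_T=\tfrac23|H_3|^2+\tfrac49|H_1|^2,\qquad U_L=\frac{|E_3|^2+|E_1|^2}\tau,\qquad |G_{\rm eff}|^2=\frac{\tau(2U_T+U_L)}{2\tau+1}.
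\end{equation}
For $\kappa=0$, Eq.~\eqref{main} gives
\begin{equation}
|G_{\rm eff}|^2=\frac{2|\mathcal F|^2}9\,\frac{128\tau^4+218\tau^3-739\tau^2+372\tau+36}{2\tau+1}.
\end{equation}
At $4.178$ GeV we have $\kappa\simeq-0.010+0.006i$, which lowers $|G_{\rm eff}|$ by about $5\%$.

Table~\ref{tabG} compares the result including the cloud with all points of Ref.~\cite{BES25} that have more than $1$ fb$^{-1}$. The values at $4.226$ and $4.682$ GeV agree within two standard deviations, and the one at $4.416$ GeV is slightly above the upper limit. At $3.773$ GeV we are about three standard deviations below BESIII. That measurement is itself $3.2\sigma$ above the CLEO one~\cite{BES25}, and it lies on the $\psi(3770)$, which we have not included.

\begin{table}[htbp]
\caption{Effective form factor in units of $10^{-3}$. The calculated values share a normalization error of about $15\%$. Experimental errors are statistical, and the limit is at $90\%$ confidence level.}\label{tabG}
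\begin{tabular}{lccccc}
\toprule
$\sqrt t$ (GeV) & 3.773 & 4.178 & 4.226 & 4.416 & 4.682\\
\midrule
This work & 5.4 & 3.8 (input) & 3.6 & 3.0 & 2.3\\
BESIII~\cite{BES25} & $8.9^{+0.8}_{-0.6}$ & $3.8^{+0.6}_{-0.5}$ & $4.7^{+1.1}_{-0.7}$ & $<2.6$ & $3.1^{+1.1}_{-0.6}$\\
\bottomrule
\end{tabular}
\end{table}

Next we turn to the polarization. Let $z$ point along the $\Omega^-$ momentum, and let the beam direction be $\bm n=(-\sin\theta,0,\cos\theta)$. For a photon polarized along $i$, the helicity amplitudes form a matrix $\mathcal M_i$ whose row index is the spin projection of the $\Omega^-$:
\begin{equation}
\mathcal M_z=\frac{{\rm diag}(E_3,-E_1,E_1,-E_3)}{\sqrt\tau},\qquad
\mathcal M_x=\frac13\begin{pmatrix}0&\sqrt3H_3&0&0\\ \sqrt3H_3&0&-2H_1&0\\0&-2H_1&0&\sqrt3H_3\\0&0&\sqrt3H_3&0\end{pmatrix},
\end{equation}
and $\mathcal M_y=-i[S_z,\mathcal M_x]$. The relative signs are fixed by the $S$-wave limit $\mathcal M_i\propto S_i$ at threshold. The density matrix is
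\begin{equation}
\rho=\frac1{2\Sigma}\sum_{ij}(\delta_{ij}-n_in_j)\mathcal M_i\mathcal M_j^\dagger ,
\end{equation}
and it determines every polarization component. Those of rank one and two are
\begin{equation}\label{pol}
\begin{aligned}
S_{LL}&=\langle S_z^2\rangle-\tfrac54=\frac1\Sigma\Big[\frac{|E_3|^2-|E_1|^2}\tau\sin^2\theta-\tfrac49|H_1|^2(1+\cos^2\theta)\Big],\\
S^x_{LT}&=\langle\{S_x,S_z\}\rangle=\frac{\sin2\theta}{\sqrt\tau\,\Sigma}\,{\rm Re}\big[(E_3-E_1)H_3^*\big],\\
S^{xx}_{TT}&=\langle S_x^2-S_y^2\rangle=\frac{4\sin^2\theta}{3\Sigma}\,{\rm Re}\big[H_3H_1^*\big],\\
S^y_T&=\langle S_y\rangle=-\frac{\sin2\theta}{2\sqrt\tau\,\Sigma}\,{\rm Im}\big[(E_3+E_1)H_3^*+\tfrac43E_1H_1^*\big].
\end{aligned}
\end{equation}

At threshold, Eq.~\eqref{threshold} alone gives
\begin{equation}
S_{LL}=\tfrac15(1-3\cos^2\theta),\qquad S^x_{LT}=\tfrac35\sin2\theta,\qquad S^{xx}_{TT}=-\tfrac35\sin^2\theta .
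\end{equation}
The expression for $S_{TT}^{xx}$ in Ref.~\cite{FXD} contains $|H_3||H_1|$ in place of ${\rm Re}[H_3H_1^*]$, and so it has the wrong sign there.

For $t\to\infty$ in QCD, $H_1$ dominates and $S_{LL}\to-1$. Suppose instead that Eq.~\eqref{shift} is applied to spacelike form factors with the correct QCD behavior, $G_{M1}\simeq\frac45|\tau|G_{M3}$~\cite{Ramalho}. It gives $H_3=2G_{M1}$ and $H_1=-G_{M1}/2$, and hence $S_{LL}\to-1/25$. Omitting the sign in Eq.~\eqref{sign} thus removes almost all of the asymptotic polarization.

Between these limits, Eqs.~\eqref{main} and~\eqref{pol} give predictions that are independent of $\alpha_s$, $\Psi$ and $\Lambda$. Some values are listed in Tab.~\ref{tabS}. For $\kappa=0$, $S^{xx}_{TT}$ changes sign at $\tau=6/5$ ($3.66$ GeV), and $S^x_{LT}$ changes sign at $\tau=5/4$ ($3.74$ GeV). The vector polarization, which vanishes identically under Eq.~\eqref{shift}, is
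\begin{equation}
S_T^y=\frac{|\mathcal F|^2(\tau-1)(608\tau^3-1657\tau^2+1116\tau-180)}{9\sqrt\tau\,\Sigma}\;{\rm Im}\,\kappa\,\sin2\theta .
\end{equation}
It is below one percent at the listed energies. A much larger measured value would point to phases from gluon loops, rescattering or charmonium, none of which is included here.

\begin{table}[htbp]
\caption{The coefficient $\alpha_\theta=(U_T-U_L)/(U_T+U_L)$ of the angular distribution $1+\alpha_\theta\cos^2\theta$, and the spin components at $\theta=\pi/4$, with the kaon cloud.}\label{tabS}
\begin{tabular}{lccccc}
\toprule
$\sqrt t$ (GeV) & $\alpha_\theta$ & $S_{LL}$ & $S^x_{LT}$ & $S^{xx}_{TT}$ & $S^y_T$\\
\midrule
$2M$ & $0$ & $-0.10$ & $0.60$ & $-0.30$ & $0$\\
3.773 & $-0.01$ & $-0.07$ & $-0.09$ & $0.08$ & $-0.004$\\
4.178 & $-0.14$ & $-0.28$ & $-0.31$ & $0.17$ & $-0.002$\\
4.682 & $-0.25$ & $-0.40$ & $-0.42$ & $0.19$ & $0.001$\\
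\bottomrule
\end{tabular}
\end{table}

\section{Summary and Conclusion}\label{sec4}

We have derived the four EMFFs of a weakly bound $\Omega^-$ in closed form, including the kaon cloud. One analytic expression covers the spacelike and timelike regions, with no diquark approximation and no shift of the argument. It satisfies the threshold relations exactly, gives relative phases, and shows how the cloud can persist in the magnetic form factors at high energy. The magnetic moment is close to experiment, and one parameter connects the size of the timelike cross section with the lattice charge radius.

Two results do not rely on weak binding. The asymptotic relations for $G_{E2}$ and $G_{M3}$ contain a minus sign, which is essential for the polarization. The leading-power amplitude for a symmetric distribution amplitude is a perfect square, which forces a spacelike zero of $G_{M1}$.

The calculation is of leading order in $\alpha_s$ and $v$. This expansion is controlled for heavy quarks, but its corrections may be large for strange quarks, and we have not calculated them. Absolute values depend on the ansatz of Eq.~\eqref{ansatz}, and we do not claim a better fit to the effective form factor than earlier models. The static quadrupole and octupole moments lie beyond the accuracy of the method. The most direct experimental tests are the negative $\alpha_\theta$ above $4$ GeV and the sign changes of $S_{TT}^{xx}$ and $S^x_{LT}$ in the continuum between threshold and $4$ GeV.

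\end{document}
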